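\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\per}{per}

\title[Recurrence of edges and transitivity of piecewise isometries]
{Recurrence of edges and transitivity\\ of piecewise isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{interval exchange transformation} (IET) splits into finitely many periodic and minimal components. We prove a counterpart of this theorem for two dimensional \emph{piecewise isometries} (PWIs). We first show that, for every invertible PWI of a polygon, Poincar\'e recurrence fails only on a set of zero \emph{length}. It therefore holds almost everywhere on the discontinuity lines themselves. Under a non-resonance condition, the way these lines are cut and glued defines an IET, the \emph{edge exchange}, and we show that this IET controls the topological dynamics on the exceptional set. If it has no periodic points, the exceptional set is a finite union of transitive sets, none of which is separated by the boundary of an invariant region. This applies to almost all parameters in three standard families. Without assuming invertibility, we prove that for almost every planar PWI every bounded orbit is nowhere dense, and bounded invariant sets have no interior outside the periodic discs.
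\end{abstract}

\maketitle

\section{Introduction}

A \emph{piecewise isometry} (PWI) cuts a region into finitely many pieces and moves each of them rigidly. In dimension one the invertible, orientation preserving PWIs are the \emph{interval exchange transformations} (IETs), whose topological dynamics is described by the work of Maier \cite{Ma} and Keane \cite{Ke}. We use this description in the following form \cite[\S14.5]{KH}. Apart from finitely many points, the domain of any IET is a finite disjoint union of invariant \emph{components}, each a finite union of intervals. In a \emph{periodic} component all points are periodic, and in a \emph{minimal} component every orbit that avoids the discontinuities is dense. In dimension two, where PWIs model digital filters \cite{Ash96,Ash97}, kicked Hamiltonian systems \cite{SHM} and granular mixing \cite{LSOUL}, much less is known.

Our setting is the following. Let $M$ be the plane or the round sphere. Lines and segments in $M$ are geodesic, and a \emph{polygon} is a finite union of closed non-degenerate triangles. A PWI $(X,T)$ consists of a polygon $X=X_1\cup\dots\cup X_d$, where the \emph{atoms} $X_j$ are polygons with disjoint interiors, and of orientation preserving isometries $T_1,\dots,T_d$ of $M$. We set $T=T_j$ on the interior of $X_j$, and leave $T$ undefined on $D=\bigcup_j\partial X_j$ and outside $X$. In the plane,
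\begin{equation}\label{e:planar}
T_j(z)=e^{i\theta_j}z+\lambda_j,\qquad \theta_j\in[0,2\pi),\quad\lambda_j\in\C .
\end{equation}
The PWI is \emph{invertible} if the polygons $T_jX_j$ have disjoint interiors and union $X$. The \emph{exceptional set} $E$ is the closure of the set of points $z$ with $T^kz\in D$ for some $k\geq0$.

Off the exceptional set, an invertible PWI is periodically coded \cite{Go}, so all the difficulty lies in $E$. The entropy is zero by a theorem of Buzzi \cite{Buz}. For some rational angles the dynamics on $E$ can be found by renormalization \cite{AKT}, and minimality of rectangle exchanges was studied by Haller \cite{Ha}. For irrational angles most of the information is numerical. Experiments suggest that $E$ has positive area \cite{Ash97}, and that it may be divided by non-smooth invariant curves which orbits cannot cross \cite{Ash96,AG05}.

Ashwin, Goetz, Peres and Rodrigues \cite{AGPR} studied these curves as embeddings of IETs, in order to understand why typical PWIs appear to behave so differently from typical IETs. Polygonal invariant curves are constructed in \cite{AG06,CAR}. Peres and Rodrigues \cite{PR} proved that almost every IET of genus at least two has a non-trivial embedding into some PWI. These results produce invariant curves. They leave open the opposite question: when is there no barrier, so that an orbit spreads over the exceptional set?

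In this paper we give a criterion for this. It is expressed by an IET which acts on the edges of the atoms, rather than on an invariant curve. We obtain the following results.
\begin{itemize}
\item Theorem~\ref{t:rec} shows that for every invertible PWI the non-recurrent points form a set of zero one dimensional Hausdorff measure. There is no assumption on the parameters, and the theorem covers the one-sided orbits of points of $D$.
\item For an invertible PWI whose edges do not return to edges after arbitrarily long times, we construct an IET $\sigma$, the \emph{edge exchange} \eqref{e:sigma}. Theorem~\ref{t:main} shows that each minimal component of $\sigma$ generates a single transitive subset of $E$. If $\sigma$ has no periodic component, finitely many such sets cover $E$. Infinitely many disjoint invariant regions can meet $E$ only if $\sigma$ has an interval of periodic points (Corollary~\ref{c:barrier}).
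\item Theorem~\ref{t:typical} concerns the whole family \eqref{e:planar}, in which most maps are not invertible. For almost every $(\theta,\lambda)$, every orbit is nowhere dense and the interior of every invariant set lies in periodic discs. Thus Keane's theorem on typical minimality has no local analogue in this family.
\end{itemize}
These conclusions are topological. We do not prove that $E$ has positive area, or that area is ergodic on it. For other generic properties of PWIs, concerning periodically coded orbits, see Mendes and Nicol \cite{MN}.

Three classical ideas enter the proofs. The number of intervals of an induced IET is bounded independently of the inducing interval \cite{Ke,KH}, and we replace this number by a total perimeter. We then use an elementary case of the structure theory of partitions of finite perimeter \cite[\S4.4]{AFP}. Finally we compare orbits with a common past or a common future, as in Hopf's argument \cite{Ho}.

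The plan of the paper is as follows. Section~\ref{s:rec} proves the recurrence theorem. Section~\ref{s:edge} constructs the edge exchange and decomposes the exceptional set. Section~\ref{s:typ} derives a necessary condition for an invariant set to have interior and applies it to typical PWIs. In Section~\ref{s:ex} we compute the edge exchange for a kicked top, for the cutting and shuffling of a hemisphere and for the overflow map. Section~\ref{s:disc} lists open problems.

\section{First return maps and recurrence outside a set of zero length}\label{s:rec}

In this section we bound the total perimeter of the atoms of a first return map and deduce the recurrence theorem. The PWI need not be invertible.

A measurable set $Y\subset X$ is \emph{invariant} if $T(Y\setminus D)$ and $Y$ differ by a set of zero area. The areas of the sets $T_j(Y\cap X_j)$ add up to the area of $Y$, so these sets overlap in zero area. Hence $T$ is an invertible, area preserving map of $Y$, modulo null sets. We say that $Y$ \emph{essentially contains} $B$ if $B\setminus Y$ has zero area. If $T$ is invertible, then $X$ is invariant.

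An intersection or difference of polygons is always replaced by the closure of its interior, so that it is again a polygon. We write $\per P$ for the perimeter of $P$. The \emph{length} of a subset of $M$ is its one dimensional Hausdorff measure.

We need to distinguish the two sides of a cut. A \emph{flag} is a pair $\xi=(z,\nu)$, where $\nu$ is a unit tangent vector at the \emph{base point} $z=z(\xi)$. Its \emph{reverse} is $\iota\xi=(z,-\nu)$. The \emph{half-discs} of $\xi$ are centred at $z$, have diameter normal to $\nu$, and lie on the side of $\nu$. We say that $\xi$ \emph{points into} a polygon $P$ if its small half-discs lie in $P$. If $\xi$ points into $X_j$ we set $T\xi=T_j\xi$, where $T_j$ acts on tangent vectors by its derivative. Whenever $T^n\xi$ is defined, $T^n$ maps the small open half-discs of $\xi$ isometrically onto those of $T^n\xi$.

A \emph{segment of flags} consists of the flags normal to a segment of $M$ and pointing to a given side of it. Arc length gives a measure $|\cdot|$ on any countable union of segments of flags, and ``almost every flag'' refers to this measure. Let $\partial^*P$ be the set of inner normal flags at the points of $\partial P$ other than vertices, so that $|\partial^*P|=\per P$. The \emph{edge flags} of the PWI are the elements of
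\[
\cD=\bigcup_{j=1}^d\partial^*X_j .
\]
If $P$ is a union of finitely many polygons, then on any segment all but finitely many of the flags pointing into $P$ point into one of these polygons. In particular $T$ cuts a segment of flags pointing into $X$ into finitely many segments, and moves each of them rigidly.

For a word $w=w_0\dots w_{n-1}$ in the letters $1,\dots,d$, write $|w|=n$ and $T_w=T_{w_{n-1}}\circ\dots\circ T_{w_0}$, and let $w|k$ be the prefix of length $k$. Given a polygon $B\subset X$ and a word $w$ of length $n\geq1$, set
\begin{equation}\label{e:cell}
C_w=\Big(B\cap T_w^{-1}B\cap\bigcap_{0\leq k<n}T_{w|k}^{-1}X_{w_k}\Big)\setminus\bigcup_{0<k<n}T_{w|k}^{-1}B,
\qquad P_w=T_wC_w .
\end{equation}
These are the atoms of the first return map to $B$ and their images. Infinitely many of them may be non-empty. A countable family of polygons \emph{tiles} $B$ if its members lie in $B$, have disjoint interiors, and cover $B$ up to zero area.

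\begin{lemma}\label{l:per}
Let $B$ be a polygon essentially contained in an invariant set $Y$. Then each of the families $\{C_w\}$ and $\{P_w\}$ tiles $B$, and
\[
\sum_w\per P_w=\sum_w\per C_w\leq|\cD|+3\per B .
\]
\end{lemma}

\begin{proof}
By the Poincar\'e recurrence theorem on $Y$, the first return map is defined almost everywhere on $B$ and is an area preserving bijection modulo null sets. This gives the two tilings.

Every side of $C_w$ lies in the boundaries of the polygons appearing in \eqref{e:cell}. So all but finitely many $\xi\in\partial^*C_w$ satisfy one of the following conditions:
\begin{align}
&T^k\xi\in\cD\cup\partial^*B\cup\iota\partial^*B\quad\text{for some }0\leq k<|w|,\label{e:first}\\
&T^{k}\xi\in\partial^*B\quad\text{for }k=|w|.\label{e:second}
\end{align}
The sets $\partial^*C_w$ are pairwise disjoint. On the part of their union where \eqref{e:first} holds, put $\Phi_1(\xi)=T^k\xi$ with $k$ least. On the part where \eqref{e:second} holds, put $\Phi_2(\xi)=T^{|w|}\xi$.

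We claim that $\Phi_1$ and $\Phi_2$ are injective. Suppose that $\xi\in\partial^*C_w$ and $\xi'\in\partial^*C_{w'}$ have the same image $T^k\xi=T^l\xi'$ under one of these maps, with $k\geq l$. The small half-discs of $T^{k-l}\xi$ and of $\xi'$ are essentially contained in $Y$, and have the same images under $T^l$. Since $T^l$ is injective on a subset of $Y$ of full measure, $T^{k-l}\xi=\xi'$. Thus $T^{k-l}\xi$ points into $B$. In both cases $k-l<|w|$, so \eqref{e:cell} forces $k=l$, and $\xi=\xi'$.

Both maps move countably many segments rigidly. Being injective, they preserve $|\cdot|$. Their domains therefore have measure at most $|\cD|+2\per B$ and $\per B$ respectively.
\end{proof}

The next lemma is purely geometric.

\begin{lemma}\label{l:tile}
Suppose that $Q_1,Q_2,\dots$ tile a polygon $B$ and that $\sum_i\per Q_i<\infty$. Then there is a compact set $Z\subset B$ of zero length such that every point of $B\setminus Z$ has a neighbourhood in $B$ covered by finitely many of the $Q_i$. In particular, on any segment of flags pointing into $B$, almost every flag points into some $Q_i$.
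\end{lemma}

\begin{proof}
Let $R_N$ be the polygon $B\setminus(Q_1\cup\dots\cup Q_N)$, and put $Z=\bigcap_NR_N$. If $z\in B$ does not lie in $R_N$, then $Q_1,\dots,Q_N$ cover a neighbourhood of $z$ in $B$. It remains to show that $Z$ has zero length.

The polygons $Q_i$ with $i>N$ tile $R_N$. For a smooth vector field $\varphi$ with $|\varphi|\leq1$, the divergence theorem gives
\[
\int_{R_N}\operatorname{div}\varphi=\sum_{i>N}\int_{Q_i}\operatorname{div}\varphi\leq\sum_{i>N}\per Q_i .
\]
The supremum of the left side over such $\varphi$ is $\per R_N$. Hence both the perimeter and the area of $R_N$ tend to zero.

Each connected component of $\partial R_N$ lies in a closed disc whose radius is the length of that component. Two intersecting discs of radii $r$ and $s$ lie in a disc of radius $r+s$. After finitely many such replacements, $\partial R_N$ is covered by disjoint closed discs whose radii add up to $\per R_N$. The complement of these discs is connected and misses $\partial R_N$. For large $N$ its area exceeds that of $R_N$, so it is disjoint from $R_N$. Thus the discs cover $R_N\supset Z$, and $Z$ has zero length.
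\end{proof}

For a flag whose forward orbit is defined, let $\omega(\xi)$ be the set of limit points of $z(T^n\xi)$ as $n\to+\infty$. For an invariant set $Y$, let $Y^\circ$ be the set of points having a neighbourhood in $X$ which is essentially contained in $Y$.

\begin{theorem}\label{t:rec}
Let $(X,T)$ be a PWI and $Y$ an invariant set. There is a set $Z$ of zero length such that
\[
z(\xi)\in\omega(\xi)
\]
for every flag $\xi$ based in $Y^\circ\setminus Z$ whose forward orbit is defined. In particular, if $T$ is invertible, the points of $X$ whose forward orbit is defined and not recurrent form a set of zero length.
\end{theorem}

\begin{proof}
Fix a countable family of triangles $\Delta$ such that every point of $M$ is interior to arbitrarily small members of the family. For each polygon $B=X\cap\Delta$ essentially contained in $Y$, Lemmas~\ref{l:per} and~\ref{l:tile} give a set $Z_B$ of zero length associated with the tiling $\{C_w\}$. Let $Z$ be the union of these sets.

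Let $\xi$ be as in the statement and put $z=z(\xi)$. Take a small $\Delta$ with $z$ in its interior. Finitely many $C_w$ cover a neighbourhood of $z$ in $B$, so one of them meets every half-disc of $\xi$ in positive area. Let $n=|w|$. Then $T^n$ is an isometry on the small half-discs of $\xi$ and sends a part of each into the closed set $B$. Hence $z(T^n\xi)\in B$. As $\Delta$ is arbitrarily small,
\begin{equation}\label{e:inf}
\inf_{n\geq1}\operatorname{dist}\big(z(T^n\xi),z\big)=0 .
\end{equation}
If $z\notin\omega(\xi)$, there is a largest $m\geq0$ with $z(T^m\xi)=z$. The flag $T^m\xi$ is then based at $z$ and violates \eqref{e:inf}, a contradiction. For the last assertion take $Y=X$.
\end{proof}

Now let $T$ be invertible, so that $T^{-1}$ is a PWI with atoms $T_jX_j$. For a flag whose whole orbit is defined, let $\alpha(\xi)$ be the set of limit points of $z(T^n\xi)$ as $n\to-\infty$, and put
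\[
\Omega(\xi)=\overline{\{z(T^n\xi):n\in\Z\}} .
\]

\begin{corollary}\label{c:omega}
Let $(X,T)$ be invertible. On any segment of flags pointing into $X$, almost every flag satisfies $\alpha(\xi)=\omega(\xi)=\Omega(\xi)$.
\end{corollary}

\begin{proof}
Each $T^n$, $n\in\Z$, is defined on the segment outside a finite set and is piecewise rigid. So for almost every $\xi$ the whole orbit is defined and no $z(T^n\xi)$ lies in $Z$. Then $z(T^n\xi)\in\omega(T^n\xi)=\omega(\xi)$ for all $n$, whence $\Omega(\xi)=\omega(\xi)$. The same argument applies to $T^{-1}$.
\end{proof}

\section{The edge exchange and the decomposition of the exceptional set}\label{s:edge}

In this section we attach an IET to an invertible PWI, and show that its minimal components generate transitive subsets of $E$.

We say that $T$ has \emph{bounded connections} if there is $N\geq1$ such that $T^n\cD\cap\cD$ is finite for every $n\geq N$. This means that no segment of an edge is mapped into an edge after $N$ or more steps. The condition plays the part of Keane's distinct orbit condition, and in the plane it follows from a condition on the angles alone.

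\begin{lemma}\label{l:conn}
An invertible planar PWI has bounded connections if $\sum_jm_j\theta_j\notin2\pi\Z$ for every non-zero vector $m$ of non-negative integers.
\end{lemma}

\begin{proof}
Suppose that $\xi$ and $T^n\xi$ lie in $\cD$, and let $m_j$ be the number of $k\in[0,n)$ for which $T^k\xi$ points into $X_j$. The flags of $\cD$ have finitely many directions, so $\sum_jm_j\theta_j$ lies in a fixed finite set modulo $2\pi$. If this happens for infinitely many $n$, then infinitely many vectors $m$ give the same value. Any infinite set of non-negative integer vectors contains two distinct elements with $m\leq m'$ coordinatewise (Dickson's lemma). Then $m'-m$ contradicts the hypothesis.
\end{proof}

The lemma applies when all the $\theta_j$ equal one irrational multiple of $\pi$, and when $\theta_1,\dots,\theta_d,\pi$ are rationally independent.

For the rest of the section $T$ is invertible and has bounded connections. Call a flag \emph{regular} if its whole orbit is defined, and each flag of the orbit is either based off $D$, or is an edge flag not based at a vertex of any atom. On a segment of flags pointing into $X$, all but countably many are regular. We disregard countable sets of flags in the following construction.

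The set of edge flags of $T^{-1}$ is $\cD'=T\cD$. Put
\[
I=\{\xi\in\cD:T^{-n}\xi\notin\cD\text{ for all }n\geq1\},\qquad
I'=\{\eta\in\cD':T^{n}\eta\notin\cD'\text{ for all }n\geq1\}.
\]
Only the values $n<N$ matter here, so $I$ and $I'$ are finite unions of segments of flags. An orbit which meets $\cD$ contains exactly one flag of $I$ and exactly one of $I'$, and the second follows the first after at most $N$ steps. Following orbits therefore defines a bijection
\[
\tau:I\to I'
\]
which moves finitely many segments rigidly.

If $\zeta$ is based in the interior of an atom, then $T\iota\zeta=\iota T\zeta$. For a regular $\xi\in I$ this applies to every $\zeta=T^{-n}\xi$ with $n\geq1$. It follows that $\iota\xi$ points into $X$, so that it is an edge flag, and that
\begin{equation}\label{e:past}
\iota\xi\in I,\qquad T^{-n}\iota\xi=\iota T^{-n}\xi\quad(n\geq0).
\end{equation}
The same argument for $T^{-1}$ shows that for $\eta\in I'$,
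\begin{equation}\label{e:future}
\iota\eta\in I',\qquad T^{n}\iota\eta=\iota T^{n}\eta\quad(n\geq0).
\end{equation}
We define the \emph{edge exchange} of $T$ by
\begin{equation}\label{e:sigma}
\sigma=\tau^{-1}\circ\iota\circ\tau\circ\iota:I\to I .
\end{equation}
In words, we cross a new cut, follow its other side until it is glued for the last time, cross the seam, and go back to the moment when that side was first cut.

Orient each segment of flags by turning its normal vector through a positive right angle. Then $\tau$ preserves orientation and $\iota$ reverses it. So when the segments of $I$ are laid end to end, $\sigma$ becomes an IET, whose permutation may be reducible.

We call a closed set $K\subset X$ \emph{transitive} if it is the $\omega$-limit set of a point of $K$ whose forward orbit never meets $D$.

\begin{theorem}\label{t:main}
Let $(X,T)$ be an invertible PWI with bounded connections, and let $(I,\sigma)$ be its edge exchange. There is a set $I_*\subset I$ of full measure, invariant under $\sigma$ and $\iota$, with the following properties.
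\begin{enumerate}
\item[(a)] For $\xi\in I_*$ the set $\Omega(\xi)=\alpha(\xi)=\omega(\xi)$ is transitive, and
\[
\Omega(\sigma\xi)=\Omega(\iota\xi)=\Omega(\xi).
\]
\item[(b)] The exceptional set $E$ is the closure of $\bigcup_{\xi\in I_*}\Omega(\xi)$.
\item[(c)] For each minimal component $J$ of $\sigma$, the set $\Omega(\xi)$ is the same set $E_J$ for all $\xi\in J\cap I_*$.
\end{enumerate}
In particular, if $\sigma$ has no periodic component, then $E$ is the union of the finitely many transitive sets $E_J$. If $I=J\cup\iota J$ for a minimal component $J$, then $E$ is transitive and the forward orbit of almost every edge flag is dense in $E$.
\end{theorem}

\begin{proof}
We begin with (a). By Corollary~\ref{c:omega}, \eqref{e:past} and \eqref{e:future}, almost all $\xi\in I$ and $\eta\in I'$ satisfy
\[
\Omega(\iota\xi)=\alpha(\iota\xi)=\alpha(\xi)=\Omega(\xi),\qquad
\Omega(\iota\eta)=\omega(\iota\eta)=\omega(\eta)=\Omega(\eta).
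\]
Also $\Omega\circ\tau=\Omega$, as $\tau$ moves flags along their orbits. Since $\iota$ and $\tau$ preserve $|\cdot|$, we get $\Omega\circ\sigma=\Omega$ almost everywhere. For all but countably many $\xi\in I$, the flags $T^n\xi$ with $n\geq N$ are based off $D$. Their base points then form the forward orbit of the point $z(T^N\xi)$, so $\Omega(\xi)=\omega(\xi)$ is transitive for almost every $\xi$.

Remove from $I$ the null set where one of these statements fails, the flags which are not regular, and the endpoints of the intervals of $\sigma$ and of its components. Remove also the images of all these flags under the countable group generated by $\sigma$ and $\iota$. This defines $I_*$.

We next prove (b). For $\xi\in I_*$ and $n\geq1$, the point $z(T^{-n}\xi)$ is mapped into $D$ by $T^n$. Hence $\Omega(\xi)=\alpha(\xi)\subset E$. Conversely, suppose that $T^kz\in D$ for some $k\geq0$. Then $T^k$ is an isometry near $z$. Every neighbourhood of $T^kz$ contains a segment of edge flags, almost all of which lie on orbits of flags in $I_*$. Their images under $T^{-k}$ are based near $z$. So $z$ lies in the closure of $\bigcup\Omega(\xi)$, and (b) follows.

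Finally, let $\xi,\xi'\in J\cap I_*$ and $n\in\Z$. Choose integers $m_i$ with $\sigma^{m_i}\xi\to\xi'$ in $I$. Since $\xi'$ is regular, $T^n$ is rigid on a neighbourhood of $\xi'$ in $I$. By (a),
\[
z(T^n\xi')=\lim_{i\to\infty}z(T^n\sigma^{m_i}\xi)\in\Omega(\xi).
\]
Thus $\Omega(\xi')\subset\Omega(\xi)$, and (c) follows by symmetry. The last two assertions follow from (a), (b) and (c), since almost every edge flag lies on the orbit of a flag in $I_*$.
\end{proof}

The theorem restricts barriers to transport, with no assumption on their regularity. Call a relatively open set $U\subset X$ an \emph{invariant region} if $T(U\setminus D)\subset\overline U$. Every open invariant set has this property.

\begin{corollary}\label{c:barrier}
In the setting of Theorem~\ref{t:main}, if $E_J$ meets an invariant region $U$, then $E_J\subset\overline U$. Consequently, if $\sigma$ has $m$ minimal components and no periodic component, then at most $m$ pairwise disjoint invariant regions meet $E$.
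\end{corollary}

\begin{proof}
Since $T$ is continuous off $D$, it maps $\overline U\setminus D$ into $\overline U$. A forward orbit which avoids $D$ and has $\omega$-limit set $E_J$ enters $U$, and then stays in $\overline U$. Hence $E_J\subset\overline U$, and $E_J$ meets no relatively open set disjoint from $U$.
\end{proof}

In particular, an embedded IET that bounds an invariant region cannot have points of one $E_J$ strictly on both of its sides.

\section{A gluing condition and the dynamics of typical PWIs}\label{s:typ}

In this section we consider planar PWIs which need not be invertible. We show that a cut made in the interior of an invariant set must later be glued exactly to another cut. Like the connecting equation of \cite{AGPR} for embedded IETs, this imposes an equation on the parameters. An \emph{edge line} is a line containing a side of an atom.

\begin{theorem}\label{t:glue}
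Suppose that an invariant set of a planar PWI essentially contains an open disc which meets $E$. Then there are distinct non-empty words $u,v$ and edge lines $L,L'$ such that
\begin{equation}\label{e:glue}
T_u(L)=T_v(L').
\end{equation}
\end{theorem}

\begin{proof}
The disc contains a point $z$ with $T^kz\in D$, and $T^k$ is an isometry near $z$. So the invariant set essentially contains a disc centred on $D$. In this disc choose a triangle $B$ whose interior meets $D$. We may assume that no side of $B$ lies on any of the countably many lines $g(L)$, where $L$ is an edge line and $g$ belongs to the group generated by $T_1,\dots,T_d$. By Lemma~\ref{l:per}, Lemma~\ref{l:tile} applies to both tilings $\{C_w\}$ and $\{P_w\}$ of $B$.

Almost every edge flag based in the interior of $B$ points into some $C_w$. Hence there are a word $u$, an edge line $L$, and a set of positive measure of edge flags $\xi$ on $L$ which point into $C_u$. As $C_u\subset X_{u_0}$, these flags belong to $\partial^*X_{u_0}$ and, with finitely many exceptions, to $\partial^*C_u$. Their images $\eta=T_u\xi\in\partial^*P_u$ lie on the line $T_u(L)$, which contains no side of $B$. So all but finitely many of them are based in the interior of $B$.

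Now apply Lemma~\ref{l:tile} to the second tiling. For almost every such $\eta$, the reverse $\iota\eta$ points into some $P_w$. Necessarily $w\neq u$, so $\iota\eta\in\partial^*P_w$ apart from countably many exceptions. We can therefore choose $\xi$ so that $\xi'=T_w^{-1}\iota\eta$ lies in $\partial^*C_w$ and satisfies \eqref{e:first} or \eqref{e:second}.

If $T^k\xi'$ belonged to $\partial^*B\cup\iota\partial^*B$, then a side of $B$ would lie on the line $T_{w|k}T_w^{-1}T_u(L)$. This has been excluded. Hence $T^k\xi'\in\cD$ for some $k<|w|$. Let $L'$ be the edge line of this flag and put $v=w_k\dots w_{|w|-1}$. Then
\[
T_v(T^k\xi')=\iota T_u\xi ,
\]
which gives \eqref{e:glue}. If $v=u$, then $T^k\xi'=\iota\xi$, so both $\xi$ and $\iota\xi$ point into $X_{u_0}$. This contradicts $\xi\in\partial^*X_{u_0}$.
\end{proof}

By a \emph{periodic disc} we mean an open disc whose points all have the same periodic itinerary, and on which a power of $T$ is a rotation about the centre.

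\begin{theorem}\label{t:typical}
Fix convex polygonal atoms $X_1,\dots,X_d$ in the plane. For all $(\theta,\lambda)$ outside a countable union of closed sets of measure zero, the PWI \eqref{e:planar} has the following properties.
\begin{enumerate}
\item[(a)] Every open disc essentially contained in an invariant set lies in a periodic disc.
\item[(b)] Every forward orbit which stays in $X$ is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that each equation \eqref{e:glue} defines a closed null set of parameters. For a word $u$ we have
\[
T_u(z)=e^{i\sum_k\theta_{u_k}}z+\sum_{j=1}^dp_{u,j}(e^{i\theta_1},\dots,e^{i\theta_d})\lambda_j,
\qquad
p_{u,j}(t)=\sum_{k:\,u_k=j}\ \prod_{l>k}t_{u_l}.
\]
The polynomial $p_{u,j}$ has a term of degree $m$ exactly when $m<|u|$ and $u_{|u|-1-m}=j$. So these polynomials determine $u$. If $u\neq v$, there is therefore a $j$ such that $p_{u,j}$ and $p_{v,j}$ take different values for almost every $\theta$.

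Fix such a $\theta$, and points $z\in L$ and $z'\in L'$. The direction of $T_u(L)$ does not depend on $\lambda$. Equation \eqref{e:glue} requires the component of $T_u(z)-T_v(z')$ normal to this direction to vanish. This component is a non-constant real affine function of $\lambda_j\in\C$, so its zero set is null. The claim follows from Fubini's theorem.

We exclude these countably many sets, and the parameters for which $\theta_1,\dots,\theta_d,\pi$ are rationally dependent.

Let $U$ be a disc as in (a). By Theorem~\ref{t:glue} it misses $E$. By induction each $T^kU$ is a disc in the interior of one atom, so all points of $U$ have the same itinerary. Poincar\'e recurrence gives $T^nU\cap U\neq\emptyset$ for some $n\geq1$. The itinerary is therefore $www\dots$ with $|w|=n$. The set of all points with this itinerary is bounded and convex, and the irrational rotation $T_w$ maps it into itself. Its interior is thus a disc about the centre of $T_w$. This proves (a).

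For (b), let $Y$ be the $\omega$-limit set of the orbit. Then $T(Y\setminus D)\subset Y\subset\bigcup_jT_j(Y\cap X_j)$, so $Y$ is invariant. If the orbit were dense in an open disc, $Y$ would contain that disc. By (a) the orbit would enter a periodic disc, and from then on it would lie on finitely many circles. This is a contradiction.
\end{proof}

The proof of (b) is unchanged if each point of $D$ is assigned to one of the atoms containing it. If the atoms are unbounded convex polygonal regions, we can intersect them with a sequence of growing squares. The theorem then holds for all bounded invariant sets and all bounded orbits.

\section{Examples of transitive exceptional sets}\label{s:ex}

In this section we apply Theorem~\ref{t:main} to three families of invertible PWIs. We identify a flag of $I$ with its orbit. Then $\iota$ pairs the two edge orbits with a common past, $\tau^{-1}\iota\tau$ pairs the two with a common future, and $\sigma$ is the composition of these pairings.

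For a unit vector $a\in\R^3$, let $R_a(\phi)$ be the rotation through $\phi$ about $a$. If $e$ is a unit vector orthogonal to $a$, then
\begin{equation}\label{e:rot}
R_a(\phi)=e^{i\phi}v_av_a^*+e^{-i\phi}\bar v_a\bar v_a^*+aa^*,\qquad v_a=\frac{e-i\,a\times e}{\sqrt2},
\end{equation}
where $*$ is the conjugate transpose. We write $e_1,e_2,e_3$ for the standard basis.

\subsection{A kicked top}
Consider the following PWI of the sphere, of the kind studied by Scott, Holmes and Milburn \cite{SHM} for its circle packings. Its atoms are the two hemispheres $\pm\,z\cdot e_1\geq0$, and
\begin{equation}\label{e:top}
T_\pm=R_{e_3}(\phi)R_{e_1}(\pm\mu).
\end{equation}

\begin{proposition}
Let $\mu/\pi$ be irrational. For all but countably many $\phi$, the exceptional set of \eqref{e:top} is transitive.
\end{proposition}

\begin{proof}
If $T^n\cD$ meets $\cD$ for some $n\geq1$, then $e_1\cdot T_we_1=\pm1$ for a word $w$ of length $n$. Use \eqref{e:rot} with $a=e_3$ and $e=e_1$. Since $v_a^*R_{e_1}(\pm\mu)v_a=(1+\cos\mu)/2$, the function $e_1\cdot T_we_1$ is a trigonometric polynomial in $\phi$ in which $e^{in\phi}$ has coefficient
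\[
\frac12\Big(\frac{1+\cos\mu}{2}\Big)^{n-1}\neq0 .
\]
It takes the values $\pm1$ at only finitely many $\phi$ modulo $2\pi$. So for all but countably many $\phi$ we can take $N=1$, $I=\cD$ and $\tau=T$.

The set $I$ consists of two copies of the great circle $z\cdot e_1=0$, which are exchanged by $\iota$. By \eqref{e:sigma}, $\sigma$ rotates them through $\mp2\mu$. Both are minimal components, and Theorem~\ref{t:main} applies.
\end{proof}

Some condition on $\sigma$ is necessary. If $\mu=0$ and $\phi/\pi$ is irrational, the connections are bounded and $\sigma$ is the identity. In this case $E$ is the whole sphere, and every circle of latitude is invariant.

\subsection{Cutting and shuffling a hemisphere}
Let $X$ be the hemisphere $z\cdot e_3\leq0$. For a horizontal unit vector $a$ and $\phi\in(0,\pi)$, let $S_{a,\phi}$ apply $R_a(\phi)$ and then return the part which has left $X$ by $R_a(\pi)$. Given horizontal unit vectors $a,b$ at an angle $\gamma\in(0,\pi)$, the PWI
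\begin{equation}\label{e:hemi}
T=S_{b,\psi}\circ S_{a,\phi}
\end{equation}
is a model of mixing in a spherical tumbler \cite{LSOUL}. Its atoms are the common refinement of those of the two steps.

\begin{proposition}
Let $\gamma/\pi$ be irrational. For almost every $(\phi,\psi)\in(0,\pi)^2$, the exceptional set of \eqref{e:hemi} is the union of at most two transitive sets.
\end{proposition}

\begin{proof}
We follow orbits through the two steps separately. Apart from countably many, the orbits which meet $\cD$ are those containing a flag normal to the equator, either just before an $a$-step or just before a $b$-step.

If this happens twice along one orbit, then $e_3\cdot Re_3=\pm1$, where $R$ is an alternating product of $n\geq1$ rotations of the forms $R_a(\phi+\epsilon\pi)$ and $R_b(\psi+\epsilon\pi)$, with each $\epsilon\in\{0,1\}$. Use \eqref{e:rot} with $e=e_3$, so that $v_b^*v_a=(1+\cos\gamma)/2$. The trigonometric polynomial $e_3\cdot Re_3$ in $(\phi,\psi)$ has leading coefficient $\pm\frac12\big((1+\cos\gamma)/2\big)^{n-1}$, so it is not constant. Hence, for almost every $(\phi,\psi)$, each edge orbit lies on the equator exactly once. The connections are then bounded, and $I$ is identified with two copies of the equator.

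Let $r_a$ be the reflection of the equator in the axis $a$. The map $S_{a,\phi}$ is a rigid rotation of the quotient of the sphere by $R_a(\pi)$. In this quotient the inner normals to $X$ at $p$ and at $r_ap$ are reverses of each other. So these two flags have reverse images, and reverse preimages, under $S_{a,\phi}$. The same holds for $b$.

An orbit lying on the equator just before an $a$-step has just made a $b$-step. It shares its past with its image under $r_b$, and its future with its image under $r_a$. So $\sigma=r_ar_b$ on this copy of the equator, and $\sigma=r_br_a$ on the other. These are rotations through $\pm2\gamma$, and Theorem~\ref{t:main} applies.
\end{proof}

For orthogonal axes the same computation gives $\sigma^2=\mathrm{id}$. This agrees with the numerical observation that non-orthogonal axes mix better on average \cite{LSOUL}.

\subsection{The overflow map}
On the unit square consider
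\begin{equation}\label{e:over}
T(x,y)=(y,\ ay-x+b \bmod 1),\qquad a=2\cos\theta,\quad b\in\R .
\end{equation}
After a linear change of coordinates this is an invertible planar PWI of a rhombus, all of whose atoms are rotated through the same angle $\pm\theta$ \cite{AKT,Ash97}. Let $\theta/\pi$ be irrational, so that Lemma~\ref{l:conn} applies.

Write the base points along an orbit of flags as $(x_{n-1},x_n)$, with $x_n\in[0,1]$. A regular orbit meets $\cD$ exactly when some $x_n$ is $0$ or $1$. This happens for only one $n$, because no power of the rotation preserves the direction of a line. Taking this index to be $0$, we label the edge orbits by $(x_{-1},x_0)\in(\R/\Z)\times\{0,1\}$.

By the recurrence $x_{n+1}\equiv ax_n-x_{n-1}+b$, the orbits $(t,0)$ and $(t,1)$ have a common past, while $(t,0)$ and $(t+a,1)$ have a common future. So $\sigma$ rotates two circles through $\mp a$, and $\iota$ exchanges them. If $a$ is also irrational, then $E$ is transitive for every $b$. For irrational $\theta/\pi$, barriers of the kind reported in \cite{Ash96} can therefore divide $E$ only when $a$ is rational.

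\section{Conjectures and open questions}\label{s:disc}

Theorem~\ref{t:main} shows that an abundance of barriers requires periodicity of the edge exchange. The four cone map of \cite{AGPR} fits this picture. It is invertible only near its baseline, so the theorem does not apply to it literally. However, its cuts are rays starting on the baseline, and they are glued so as to preserve distance along the rays. The gluing is therefore periodic, which is the case in which Corollary~\ref{c:barrier} allows infinitely many invariant regions.

Our method uses polygons inside an invariant set, and gives no information about invariant sets of positive area and empty interior. We expect the following measure theoretic versions of Theorems~\ref{t:main} and~\ref{t:typical}, but have not proved them.

\begin{conjecture}
In each of the families \eqref{e:top}, \eqref{e:hemi} and \eqref{e:over}, for almost all parameters, the exceptional set has positive area and area is ergodic on it.
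\end{conjecture}

\begin{conjecture}
For almost every PWI \eqref{e:planar} with given convex atoms, every invariant set is contained, up to zero area, in the union of the periodic discs.
\end{conjecture}

Positivity of the area for \eqref{e:over} was proposed by Ashwin \cite{Ash97}. Several topological questions also remain.
\begin{itemize}
\item A periodic component of $\sigma$ gives a family of transitive sets $\Omega(\xi)$ indexed by an interval. When are two distinct members separated by an embedded IET?
\item Do the two transitive sets of \eqref{e:hemi} coincide for almost all parameters?
\item Can the set of non-recurrent points in Theorem~\ref{t:rec} have Hausdorff dimension one?
\end{itemize}

\end{document}
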